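\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}

\title{A uniform Le Potier theorem for globally generated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. For a vector bundle $G$ on $X$ put $H^{p,q}(X,G)=H^q(X,\Omega^p_X\otimes G)$, where $0\leq p,q\leq n$. For a partition $\lambda$ let $\tilde\lambda$ be its transpose and $\Sc_\lambda$ its Schur functor.

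The theorems of Le Potier, Sommese and Laytimi--Nahm give vanishing when $p+q-n$ exceeds a bound which grows with the number of tensor factors, or with the partition. On a given $X$ they therefore say nothing about high symmetric or tensor powers. Our first result has no such dependence.

\begin{thm}\label{main}
Let $E_1,\dots,E_k$ be globally generated vector bundles of rank at most $d$ on $X$, where $d\geq1$ and $k$ is arbitrary. Let $F$ be an ample vector bundle of rank $f$. Then
$$H^{p,q}(X,E_1\otimes\dots\otimes E_k\otimes F)=0\quad\mbox{if}\quad p\geq d(n-q)+f.$$
When $p=n$ and $f\leq d$, it is enough that $n>d(n-q)$.
\end{thm}

For $k=0$ and $d=1$ this is Le Potier's theorem.

\begin{corol}\label{unif}
Let $E$ be ample and globally generated, of rank $d$. Then for every non-zero partition $\lambda$
$$H^{p,q}(X,\Sc_\lambda E)=0\quad\mbox{if}\quad p+q>2n-\frac nd,$$
and also if $p\geq d(n-q+1)$.
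\end{corol}

For $d=1$ this is the Kodaira--Akizuki--Nakano range. The constant $1/d$ is optimal (Remark \ref{sharp}).

In \cite{LN1} Laytimi and Nahm ask for the exact condition under which $H^{p,q}(X,\Sc_\lambda E)$ vanishes, and in \cite{LN2} they specify that it should depend on the rank and on the dimension. We treat this question for the bundles $\Sc_\lambda E\otimes L$, where $E$ is globally generated and $L$ is an ample line bundle. We call $(X,E,L)$ a \emph{triple of type} $(n,d)$ if $\dim X=n$ and $E$ has rank $d$. Normal bundles of submanifolds of projective space, for example, have Schur powers of this form.

A sequence $c_1\geq\dots\geq c_t\geq1$, with $t\geq0$, will be called \emph{admissible for} $\lambda$ if $\lambda_{c_s}\geq c_s+s-1$ for all $s$.

\begin{thm}\label{top}
Let $\lambda$ be any partition of length at most $d$. The group $H^{n,q}(X,\Sc_\lambda E\otimes L)$ vanishes for all triples of type $(n,d)$ if and only if
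$$q>\sum_{s=1}^t(d-\tilde\lambda_{c_s})$$
for every admissible sequence with $c_1+\dots+c_t\leq n-q$.
\end{thm}

\begin{thm}\label{hook}
Let $\lambda=(r,1,\dots,1)$ be a hook of length $l\leq d$, and let $p+q>n$. The group $H^{p,q}(X,\Sc_\lambda E\otimes L)$ vanishes for all triples of type $(n,d)$ if and only if
$$p+q-n>(s+t-1)(d-l)+(s-1)(t-1)$$
for all $1\leq s\leq r$ and $1\leq t\leq l$ such that
$$\binom t2\leq n-p,\qquad \binom t2+s+t-1\leq n-q.$$
\end{thm}

This covers all symmetric and exterior powers. Taking $l=1$ and $r\geq n-q$ shows that for $f=1$ Theorem \ref{main} cannot be improved in any bidegree.

For the other partitions with $p<n$ we do not have a closed formula. We do reduce the question, for all $n,p,q,d,\lambda$, to the cohomology of finitely many explicit rational varieties (Proposition \ref{crit}).

One might expect global generation to be a convenience which ampleness can replace. It is not.

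\begin{thm}\label{ex}
There exist a smooth projective threefold $X$ and ample vector bundles $E_1,E_2$ of rank $2$ on $X$ such that $H^{3,2}(X,E_1\otimes E_2)\neq0$.
\end{thm}

By Theorem \ref{main} this group would vanish if either bundle were globally generated. We do not decide whether Corollary \ref{unif}, which concerns a single bundle, holds with the same constant for all ample bundles.

\smallskip

The usual proofs in this subject start from the Kodaira--Akizuki--Nakano theorem on a flag bundle of $E$ and descend to $X$ by the Borel--Le Potier spectral sequence. We degenerate $X$ instead. Let $Z$ be the zero locus of a general section of $E$. Deformation to the normal cone of $Z$ breaks $X$ into two pieces. On the first, $E$ acquires a trivial summand. The second is a $\PP^d$-bundle over $Z$, on which $E$ becomes the universal quotient bundle.

Repeating this, we reach products $Y\times T$, where $T$ is a tower of projective bundles which carries $E$, and $Y$ carries the ample factor. On $Y$ a logarithmic form of Le Potier's theorem applies. On $T$, Bott's theorem shows that each storey uses up at least one unit of $n-q$, while it accounts for at most $d$ dimensions. The towers themselves give examples, so nothing is lost in the reduction.

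\smallskip

Section 2 recalls earlier work and section 3 collects the tools. The degeneration is carried out in section 4, and the cohomology of the towers is studied in section 5. Section 6 proves the vanishing theorems and their converses, and section 7 proves Theorem \ref{ex}.

\section{Earlier results}

In this section $E$ is an ample vector bundle of rank $d$ on $X$. By the covering trick of Bloch and Gieseker \cite{BG}, the statements also apply when $E$ is only nef and the coefficient bundle is twisted by an ample line bundle.

\begin{thm}[Le Potier \cite{LP}]
$H^{p,q}(X,E)=0$ for $p+q-n>d-1$.
\end{thm}

The case $d=1$ is the Kodaira--Akizuki--Nakano theorem \cite{AN}. Sommese \cite{S} showed that for a tensor product of ample bundles of ranks $d_i$ the bound becomes $\sum(d_i-1)$. Peternell, Le Potier and Schneider \cite{PLS} showed that the bound $d-1$ fails for symmetric powers.

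\begin{thm}[Laytimi--Nahm \cite{LN1}]
$H^{p,q}(X,\Sc_\lambda E)=0$ for $\lambda\neq0$ and $p+q-n>\sum_i\tilde\lambda_i(d-\tilde\lambda_i)$.
\end{thm}

Here ampleness of $\Sc_\lambda E$ is sufficient. For hooks the same authors have a bound which takes the bidegree into account. In our notation it reads as follows.

\begin{thm}[Laytimi--Nahm \cite{LN2}]
Let $\lambda=(r,1,\dots,1)$ have length $l$, and let $t$ be the largest integer with $\binom t2\leq\min(n-p,n-q)$. Then $H^{p,q}(X,\Sc_\lambda E)=0$ for
$$p+q-n>(r+t-1)(d-l)+(r-1)(t-1).$$
\end{thm}

Theorem \ref{hook} says that in the globally generated case only $s\leq n-q$ boxes of the first row count.

\begin{thm}[Manivel \cite{M}]
For $\lambda\neq0$ and $0\leq m<d$,
$$H^{p,q}(X,\Sc_\lambda E\otimes(\det E)^{m+n-p})=0\quad\mbox{for}\quad p+q-n>\sum_{\tilde\lambda_i>m}(d-\tilde\lambda_i).$$
\end{thm}

This extends theorems of Griffiths and of Demailly \cite{D}. For $H^{n,q}(X,S^rE)$ with $d=2$, each of the last three theorems requires $q>r$, whereas Corollary \ref{unif} requires only $q>n/2$.

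Bundles $\Sc_\lambda E\otimes L$ with $E$ globally generated were studied by Laytimi and Nagaraj \cite{LNa}, who give a vanishing theorem and show its optimality for some values of the parameters. Liu and Yang \cite{LY} treat symmetric powers twisted by powers of $\det E$.

Thresholds of the shape $n/d$, obtained by cutting repeatedly in codimension $d$, go back to Faltings' work on subvarieties of small codimension \cite{F1}, \cite{F2}. We claim no priority for that idea, nor for the vanishing of symmetric powers in the case $p=n$. The use of Grassmannians as a source of examples goes back to \cite{PLS} and \cite{D}. The degeneration of section 4 is an instance of MacPherson's graph construction \cite[Ch.~5 and 18]{Fu}.

\section{Notation and tools}

\subsection{Notation}

Varieties are smooth, connected and projective unless we say otherwise. By Serre duality
$$H^{p,q}(X,G)^*\simeq H^{a,b}(X,G^*),\qquad a=n-p,\quad b=n-q.$$
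We work with the right hand side. Note that $p+q-n=n-a-b$.

We write $\rho\lhd\lambda$ if $\rho$ is obtained from $\lambda$ by removing at most one box from each column. The branching rule is
\begin{equation}\label{branch}
\Sc_\lambda(E\oplus\OO)=\bigoplus_{\rho\lhd\lambda}\Sc_\rho E,
\end{equation}
where $\Sc_\rho E=0$ if the length of $\rho$ exceeds the rank of $E$.

A \emph{pair} $(X,D)$ consists of a variety and a reduced simple normal crossings divisor, possibly empty. We put
$$H^{a,b}(X,D;G)=H^b(X,\Omega^a_X(\log D)\otimes G).$$

\begin{thm}[Bott {\cite{Bo}, \cite[4.1]{W}}]\label{bott}
Let $V$ be a vector bundle of rank $m$, let $\pi$ be the projection of the Grassmann bundle of subbundles $S\subset V$ of rank $k$, and let $Q=V/S$. Let $\alpha\in\ZZ^k$ and $\nu\in\ZZ^{m-k}$ be weakly decreasing, and put $\gamma=(\alpha,\nu)$.

If two of the numbers $\gamma_i-i$ coincide, all direct images of $\Sc_\alpha S^*\otimes\Sc_\nu Q^*$ vanish. Otherwise let $(\kappa_i-i)$ be their decreasing rearrangement and $j$ the number of inversions. Then the only non-zero direct image is
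$$R^j\pi_*(\Sc_\alpha S^*\otimes\Sc_\nu Q^*)=\Sc_\kappa V^*.$$
\end{thm}

\begin{Def}
A vector bundle $F$ is \emph{positive on} $(X,D)$ if there is a $\QQ$-divisor $\Delta$ supported on $D$, with coefficients in $[0,1)$, such that the $\QQ$-twisted bundle $F\langle-\Delta\rangle$ is ample \cite[6.2]{La}.
\end{Def}

\begin{lem}\label{logLP}
Let $F$ be positive on $(X,D)$, of rank $f$, and assume that $H^{a,b}(X,D;F^*)\neq0$. Then $\dim X\leq a+b+f-1$. If $a=b=0$, then $\dim X=0$.
\end{lem}

\begin{proof}
For $f=1$ the first statement is the logarithmic Akizuki--Nakano theorem with fractional boundary, see \cite[\S6]{EV} and \cite{AMPW}.

In general we follow Le Potier. Let $\pi:Y\to X$ be the bundle of one-dimensional quotients of $F$. The line bundle $\OO_Y(1)$ is positive on $(Y,\pi^*D)$. The sheaves $\Omega^j_{Y/X}(-1)$ have no direct images for $j<f-1$, and for $j=f-1$ the only one is $R^{f-1}\pi_*=F^*$. Filtering the forms on $Y$ by their degree along $X$ gives
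$$H^{a,b}(X,D;F^*)\simeq H^{a+f-1,\,b+f-1}(Y,\pi^*D;\OO_Y(-1)).$$
Hence $a+b+2(f-1)\geq\dim X+f-1$.

If $\dim X>0$, then $F$ is ample on every curve which is not contained in $D$. So $F^*$ has no non-zero section.
\end{proof}

The next two lemmas serve to construct examples.

\begin{lem}\label{cover}
Let $(T,B)$ be a pair such that $B$ is the support of an effective ample divisor. Assume that $H^{a,b}(T,B;G(-B))\neq0$. Then there are a finite surjective morphism $g:X\to T$ and an ample line bundle $L$ on $X$ with $H^{a,b}(X,g^*G\otimes L^{-1})\neq0$.
\end{lem}

\begin{proof}
Let $n=\dim T$, let $\sum m_iB_i$ be ample with all $m_i\geq1$, and take $N>\max m_i$. Kawamata's covering lemma \cite[4.1.12]{La} gives $g$ with $g^*B_i=NB'_i$, where $B'=\sum B'_i$ has simple normal crossings. Put $L=\OO(\sum m_iB'_i)$. Since $1\leq m_i\leq N-1$, pull-back of forms gives maps
$$g^*(\Omega^a_T(\log B)(-B))\to\Omega^a_X\otimes L^{-1},\qquad
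g^*\Omega^{n-a}_T(\log B)\to\Omega^{n-a}_X\otimes L.$$
Take $\alpha\neq0$ in $H^{a,b}(T,B;G(-B))$. By Serre duality there is $\beta$ in $H^{n-a,n-b}(T,B;G^*)$ with $\alpha\beta\neq0$ in $H^{n,n}(T)$. Then $g^*\alpha\cdot g^*\beta=g^*(\alpha\beta)\neq0$, so $g^*\alpha\neq0$.
\end{proof}

\begin{lem}\label{shift}
Let $L'$ be ample on $X'$, and assume that $H^{a',b'}(X',G\otimes L'^{-1})\neq0$. Let
$$a\geq a',\qquad b\geq b',\qquad 0\leq n-a-b\leq\dim X'-a'-b'.$$
Then there are a variety $X$ of dimension $n$, a morphism $g:X\to X'$ and an ample line bundle $L$ on $X$ with $H^{a,b}(X,g^*G\otimes L^{-1})\neq0$.
\end{lem}

\begin{proof}
On a curve $C$ of genus $2$, both $H^{1,0}(C,K_C^{-1})$ and $H^{0,1}(C,K_C^{-1})$ are non-zero. Multiply $X'$ by $(a-a')+(b-b')$ copies of $C$. By the K\"unneth formula we get a solution of dimension at least $n$. It remains to lower the dimension.

Let $V$ be a vector bundle on a variety $X$, and let $Y\subset X$ be a sufficiently ample smooth divisor with $\dim Y\geq a+b$. By Serre vanishing and duality,
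$$H^i(Y,\Omega^j_X\otimes V(-mY)|_Y)=0\quad\mbox{for } i<\dim Y,\ m\geq1.$$
The sequences $0\to\Omega^{j-1}_Y(-Y)\to\Omega^j_X|_Y\to\Omega^j_Y\to0$ then give, by induction on $j$,
$$H^i(Y,\Omega^j_Y\otimes V(-mY))=0\quad\mbox{for } i+j<\dim Y,\ m\geq1.$$
We also have $H^b(X,\Omega^a_X\otimes V(-Y))=0$. Hence the restriction $H^{a,b}(X,V)\to H^{a,b}(Y,V)$ is injective.
\end{proof}

\section{On a degeneration of globally generated bundles}

\begin{Def}
Let $E$ be a vector bundle of rank $e\geq0$ on a smooth variety $X$, not necessarily projective. We define two operations on $(X,E)$.

The operation $\sigma$ keeps $X$ and replaces $E$ by $E\oplus\OO$.

The operation $\tau$ is defined when $e\geq1$. It replaces $X$ by the bundle $\pi:X'\to X$ of lines in $E\oplus\OO$, and $E$ by the quotient $\pi^*(E\oplus\OO)/\OO(-1)$, which again has rank $e$. The lines contained in $E$ form a divisor $H\subset X'$ with $\OO(H)=\OO(1)$.

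Let $w$ be a word in $\sigma$ and $\tau$, and apply its letters from left to right. This gives a smooth fibration $T_w(X,E)\to X$ and a vector bundle $Q_w$ on it. We denote by $B_w$ the sum of the pull-backs of the divisors $H$ created by the letters $\tau$. It has relative simple normal crossings over $X$.
\end{Def}

When $X$ is a point and $E=0$, we write $T_w$ for $T_w(X,E)$ and call it a \emph{tower}. The \emph{rank} of $w$ is then the rank of $Q_w$, that is, the number of letters $\sigma$. The towers are standard desingularizations of Schubert varieties in Grassmannians, but we shall not need this. We put
$$K^{a,b}_w(\lambda)=H^{a,b}(T_w,B_w;\Sc_\lambda Q_w^*(-B_w)).$$

For the rest of the section we fix $\lambda$, $a$ and $b$. For a pair $(X,D)$ and vector bundles $E,G$ on $X$ we put
$$h_w(X,D,E;G)=\dim H^{a,b}\bigl(T_w(X,E),D+B_w;\ \Sc_\lambda Q_w^*\otimes G(-B_w)\bigr).$$
Here and below, pull-backs are often left out of the notation.

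Now let $E$ be globally generated of rank $e\geq1$, and let $v$ be a general section. Its zero scheme $Z$ is smooth of codimension $e$, possibly empty or disconnected, and transverse to all strata of $D$. Let $\mu:\tilde X\to X$ be the blow-up of $Z$ and $R$ its exceptional divisor. For $e=1$ this means $\tilde X=X$ and $R=Z$. Put
$$\tilde D=\mu^*D+R,\qquad \tilde E=\mu^*E/\OO(R),$$
where $\OO(R)$ is embedded by $v$. Then $(\tilde X,\tilde D)$ is a pair, and $\tilde E$ is a globally generated vector bundle of rank $e-1$.

\begin{lem}\label{degen}
For every word $w$ and every vector bundle $G$ on $X$,
$$h_w(X,D,E;G)\leq h_{\sigma w}(\tilde X,\tilde D,\tilde E;G)+h_{\tau w}(Z,D|_Z,E|_Z;G).$$
\end{lem}

\begin{proof}
Let $z$ be the coordinate on $\Aff^1$. The section $(v,z)$ of $E\oplus\OO$ on $X\times\Aff^1$ has zero scheme $Z\times0$. Let $\mathcal X$ be the blow-up of $Z\times0$ and $P$ the exceptional divisor. The section embeds $\OO(P)$ as a subbundle of $E\oplus\OO$ on $\mathcal X$. Let $\mathcal E$ be the quotient.

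For $z\neq0$ the fibre of $(\mathcal X,\mathcal E)$ is isomorphic to $(X,E)$. The fibre over $0$ is the reduced divisor $\tilde X+P$, with $\tilde X\cap P=R$.

On $\tilde X$ the subbundle lies in $\mu^*E$, so $\mathcal E|_{\tilde X}=\tilde E\oplus\OO$. The differential of $(v,z)$ identifies $P$ with the bundle of lines in $E|_Z\oplus\OO$, and $\OO(P)|_P$ with its tautological subbundle. Thus $(P,\mathcal E|_P)$ is obtained from $(Z,E|_Z)$ by the operation $\tau$, and $R$ is its divisor $H$.

Let $\mathcal T=T_w(\mathcal X,\mathcal E)$. It is flat and projective over $\Aff^1$, with fibres $T_w(X,E)$ for $z\neq0$. The special fibre is $\mathcal T_0=\mathcal T'+\mathcal T''$, where
$$\mathcal T'=T_{\sigma w}(\tilde X,\tilde E),\qquad \mathcal T''=T_{\tau w}(Z,E|_Z).$$
The divisor $\mathcal D=D+B_w+\mathcal T_0$ has simple normal crossings, so the sheaf
$$\mathcal W=\Omega^1_{\mathcal T}(\log\mathcal D)\big/\OO_{\mathcal T}\cdot\frac{dz}z$$
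is locally free. On a fibre with $z\neq0$ it restricts to $\Omega^1(\log(D+B_w))$.

The form $dz/z$ has residue $1$ along $\mathcal T'$ and along $\mathcal T''$. It therefore splits both residue sequences, and we get
$$\mathcal W|_{\mathcal T'}\simeq\Omega^1_{\mathcal T'}(\log(\tilde D+B_{\sigma w})),\qquad
\mathcal W|_{\mathcal T''}\simeq\Omega^1_{\mathcal T''}(\log(D|_Z+B_{\tau w})).$$
Here $B_{\sigma w}=B_w|_{\mathcal T'}$ and $B_{\tau w}=(B_w+\mathcal T')|_{\mathcal T''}$.

Put $\mathcal V=\wedge^a\mathcal W\otimes\Sc_\lambda Q_w^*\otimes G(-B_w)$. By semicontinuity,
$$h_w(X,D,E;G)\leq\dim H^b(\mathcal T_0,\mathcal V|_{\mathcal T_0}).$$
The lemma now follows from the exact sequence
$$0\to\mathcal V(-\mathcal T')|_{\mathcal T''}\to\mathcal V|_{\mathcal T_0}\to\mathcal V|_{\mathcal T'}\to0,$$
whose outer terms give the two numbers on the right hand side.
\end{proof}

\begin{prop}\label{reduce}
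Let $F$ be positive on $(X,D)$, let $E$ be globally generated of rank $d$, and let $G$ be any vector bundle. Assume that
$$H^{a,b}(X,D;\Sc_\lambda E^*\otimes G\otimes F^*)\neq0.$$
Then there are a word $w$ of rank $d$, a pair $(Y,D_Y)$, a morphism $g:Y\to X$ and integers $a',b'$ such that
\begin{itemize}
\item[(i)] $g^*F$ is positive on $(Y,D_Y)$, and $\dim X=\dim Y+\dim T_w$;
\item[(ii)] $K^{a',b'}_w(\lambda)\neq0$ and $H^{a-a',b-b'}(Y,D_Y;g^*(G\otimes F^*))\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Start with the empty word and apply Lemma \ref{degen} repeatedly, with $G\otimes F^*$ in place of $G$. Each time keep one non-zero term. In the case of $Z$, keep one connected component on which the group is non-zero.

The dimension of the total space does not change. Positivity of $F$ is preserved. Indeed, if $F\langle-\Delta\rangle$ is ample, so is its restriction to $Z$. So is $\mu^*F\langle-\mu^*\Delta-\varepsilon R\rangle$ for small $\varepsilon>0$, because $-R$ is $\mu$-ample.

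Each step lowers either the rank of the bundle on the base or the dimension of the base. So we arrive at a base $(Y,D_Y)$ which carries the zero bundle. Then $T_w(Y,0)=Y\times T_w$, and $Q_w$ and $B_w$ come from the second factor. The K\"unneth formula gives (ii).
\end{proof}

\section{Cohomology groups on towers}

By \eqref{branch} we have
\begin{equation}\label{sigma}
K^{a,b}_{w\sigma}(\lambda)=\bigoplus_{\rho\lhd\lambda}K^{a,b}_w(\rho).
\end{equation}
To describe the effect of $\tau$, let $c\geq1$ satisfy $j=\tilde\lambda_c\geq c$, and define the partition
$$\lambda^{(c)}=(\lambda_1-1,\dots,\lambda_j-1,\ c-1,\ \lambda_{j+1},\lambda_{j+2},\dots).$$

\begin{lem}\label{tau}
Let $w$ be a word of rank $e\geq1$, let $E=Q_w$, and let $\lambda$ have length at most $e$. If $K^{a,b}_{w\tau}(\lambda)\neq0$, then $K^{a-u,b-j}_w(\rho)\neq0$ for some $(u,j,\rho)$ of one of the following types.
\begin{itemize}
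\item[(A)] $j=\tilde\lambda_c$ and $u=j-c\geq0$ for some $c\geq1$, and $\Sc_\rho E$ is one of the Schur summands of $\wedge^uE\otimes\Sc_{\lambda^{(c)}}(E\oplus\OO)$.
\item[(B)] $u=j=e$ and $\rho\lhd\lambda$.
\end{itemize}
For $a=0$ the group vanishes unless $\tilde\lambda_c=c$ for some $c\geq1$, and in that case
\begin{equation}\label{tau0}
K^{0,b}_{w\tau}(\lambda)=\bigoplus_{\rho\lhd\lambda^{(c)}}K^{0,b-c}_w(\rho).
\end{equation}
\end{lem}

\begin{proof}
Let $\pi:T_{w\tau}\to T_w$ be the projection and $Q=Q_{w\tau}$. The complement of $H$ is the total space of $E$, and the relative $1$-forms with logarithmic poles along $H$ form the bundle $\pi^*E^*\otimes\OO(-1)$. Thus the sheaf which defines $K^{a,b}_{w\tau}(\lambda)$ has a filtration with quotients
$$\pi^*\bigl(\Omega^{a-u}_{T_w}(\log B_w)(-B_w)\otimes\wedge^uE^*\bigr)\otimes\OO(-1-u)\otimes\Sc_\lambda Q^*,$$
where $0\leq u\leq\min(a,e)$.

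Apply Theorem \ref{bott} to $\gamma=(-1-u,\lambda_1,\dots,\lambda_e)$. The sheaf $\OO(-1-u)\otimes\Sc_\lambda Q^*$ has a direct image in degree $j$ exactly when
$$\kappa=(\lambda_1-1,\dots,\lambda_j-1,\ j-u-1,\ \lambda_{j+1},\dots,\lambda_e)$$
is weakly decreasing. This direct image is then $\Sc_\kappa(E\oplus\OO)^*$.

Put $c=j-u$. If $c\geq1$, the condition means $j=\tilde\lambda_c$, and $\kappa=\lambda^{(c)}$. This is type (A).

If $c\leq0$, the entry $c-1$ is negative, so it must be the last one. Then $j=e$, which forces $u=e$. In this case $\wedge^eE\otimes\Sc_\kappa(E\oplus\OO)=\Sc_\lambda(E\oplus\OO)$, which gives type (B).

For $a=0$ the filtration has the single term $u=0$, and the Leray spectral sequence gives \eqref{tau0}.
\end{proof}

\begin{corol}\label{count}
Let $w$ have rank $d$, and assume that $K^{a,b}_w(\lambda)\neq0$. Then $w$ contains at most $b$ letters $\tau$, and $\dim T_w\leq db$.
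\end{corol}

\begin{proof}
Remove the letters of $w$ from the right. A letter $\sigma$ changes neither $b$ nor the dimension. A letter $\tau$ lowers $b$ by $j\geq1$ and the dimension by at most $d$.
\end{proof}

\begin{lem}\label{towertop}
Let $\lambda$ have length at most $d$.
\begin{itemize}
\item[(i)] If $w$ has rank $d$ and $K^{0,b}_w(\lambda)\neq0$, there is an admissible sequence with
$$\sum c_s=b,\qquad \dim T_w-b\leq\sum(d-\tilde\lambda_{c_s}).$$
\item[(ii)] For every admissible sequence there is a word $w$ of rank $d$ such that, with $b=\sum c_s$,
$$K^{0,b}_w(\lambda)\neq0,\qquad \dim T_w-b=\sum(d-\tilde\lambda_{c_s}).$$
\end{itemize}
\end{lem}

\begin{proof}
(i) We use induction on the length of $w$. For the empty word take the empty sequence.

Let $w=w'\sigma$. By \eqref{sigma} we get a sequence for some $\rho\lhd\lambda$ in rank $d-1$. It is admissible for $\lambda$, and $d-1-\tilde\rho_i\leq d-\tilde\lambda_i$ for all $i$.

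Let $w=w'\tau$. By \eqref{tau0} there are $c$ with $\tilde\lambda_c=c$ and $\rho\lhd\lambda^{(c)}$ with $K^{0,b-c}_{w'}(\rho)\neq0$. Denote the sequence obtained for $\rho$ by $c_2,\dots,c_t$, so that $\rho_{c_s}\geq c_s+s-2$. Put $c_1=c$.

Since $\rho_{c+1}\leq c-1$, all $c_s$ are at most $c$. Hence $\lambda_{c_s}\geq\rho_{c_s}+1$ for $s\geq2$. As $\lambda_c\geq c$, the sequence $c_1,\dots,c_t$ is admissible for $\lambda$.

Next we check that $\tilde\rho_{c_s}\geq\tilde\lambda_{c_s}$ for $s\geq2$. For $c_s<c$ this holds because the first $c-1$ columns of $\lambda^{(c)}$ are one box longer than those of $\lambda$. For $c_s=c$ it holds because $\rho_c\geq c$. Finally, the letter $\tau$ adds $d-c=d-\tilde\lambda_{c_1}$ to $\dim T_w-b$. This proves (i).

(ii) We use induction on $d+t$. For $t=0$ take $w=\sigma^d$. Otherwise put $c=c_1$, so that $\tilde\lambda_c\geq c$.

a) Assume $\tilde\lambda_c>c$. Remove one box from each column of $\lambda$ of height greater than $c$. The result $\rho\lhd\lambda$ has length at most $d-1$ and the same first $c$ rows as $\lambda$. The sequence is admissible for $\rho$, and $\tilde\rho_{c_s}=\tilde\lambda_{c_s}-1$. Take the word $w'$ for $\rho$ in rank $d-1$. By \eqref{sigma}, $w=w'\sigma$ works.

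b) Assume $\tilde\lambda_c=c$. Let $\rho$ be obtained by deleting column $c$ from $\lambda$. Then $\rho\lhd\lambda^{(c)}$, and $c_2,\dots,c_t$ is admissible for $\rho$. We have $\tilde\rho_{c_s}=\tilde\lambda_{c_s}$ for $s\geq2$. This is clear for $c_s<c$, and for $c_s=c$ it follows from $\lambda_c\geq c+1$. Take the word $w'$ for $\rho$ in rank $d$. By \eqref{tau0}, $w=w'\tau$ works.
\end{proof}

For hooks we use the function
$$\phi(s,t,m)=(s+t-1)m+(s-1)(t-1).$$

\begin{lem}\label{towerhook}
Let $\lambda=(r,1,\dots,1)$ have length $l$, and let $w$ have rank $e$. Assume that $K^{a,b}_w(\lambda)\neq0$ and that $i=\dim T_w-a-b$ is positive. Then there are $1\leq s\leq r$ and $1\leq t\leq l$ with
$$a\geq\binom t2,\qquad b\geq\binom t2+s+t-1,\qquad i\leq\phi(s,t,e-l).$$
\end{lem}

\begin{proof}
For the zero partition only type (B) occurs in Lemma \ref{tau}, so a non-zero group always has $i\leq0$. For hooks we use induction on the length of $w$. Put $m=e-l\geq0$.

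Let $w=w'\sigma$. Then \eqref{sigma} gives a hook $\rho$ of length at least $l-1$ in rank $e-1$. The pair $(s,t)$ found for $\rho$ works for $\lambda$, because $\phi$ increases with its last argument.

Let $w=w'\tau$. Take $(u,j,\rho)$ from Lemma \ref{tau}, and put $i_0=\dim T_{w'}-(a-u)-(b-j)$. Then $i=i_0+e-u-j$.

In type (A) we must have $c=1$, so $u=l-1$, $j=l$ and $\lambda^{(1)}=(r-1)$. By Pieri's rule, $\rho$ is zero, or a hook of length $l$ with $\rho_1\leq r-1$, or a hook of length $l-1$ with $\rho_1\leq r$. In type (B), $\rho$ is zero or a hook of length $l$ or $l-1$ with $\rho_1\leq r$. In both types
$$u\geq l-1,\qquad j\geq l,\qquad i\leq i_0+m-l+1.$$

If $i_0\leq0$, then $i\leq m$ and $s=t=1$ works. If $i_0>0$, then $\rho$ is a hook, and induction gives a pair $(s_0,t_0)$ for it. There are three cases.

a) Type (B), and $\rho$ has length $l$. Then $i<i_0$, and we keep $(s_0,t_0)$.

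b) Type (A), and $\rho$ has length $l$. Take $(s,t)=(s_0+1,t_0)$. The lower bound for $b$ increases by $1\leq j$, and
$$i\leq\phi(s_0,t_0,m)+m\leq\phi(s_0+1,t_0,m).$$

c) $\rho$ has length $l-1$. Take $(s,t)=(s_0,t_0+1)$. The lower bounds for $a$ and $b$ increase by $t_0\leq u$ and by $t_0+1\leq j$. Since $t_0\leq l-1$,
$$i\leq\phi(s_0,t_0,m+1)+m-t_0=\phi(s_0,t_0+1,m).\qedhere$$
\end{proof}

All these values already occur on Grassmannians.

\begin{lem}\label{grass}
Let $\lambda=(r,1,\dots,1)$ have length $l\leq d$, and let $1\leq s\leq r$ and $1\leq t\leq l$. Put $k=s+t-1$ and $e=d-l+t$. Let $X$ be the Grassmannian of $k$-dimensional subspaces of $\CC^{k+e}$, with universal bundles $S$ and $Q$, and let $E=Q\oplus\OO^{\,l-t}$. Then
$$H^{a,b}(X,\Sc_\lambda E^*\otimes\det S)\neq0\quad\mbox{for}\quad a=\binom t2,\quad b=\binom t2+k,$$
and $\dim X-a-b=\phi(s,t,d-l)$.
\end{lem}

\begin{proof}
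Let $\eta$ be the hook $(r,1,\dots,1)$ of length $t$, and let $\mu=(t-1,t-2,\dots,1)$. Then $\Sc_\eta Q^*$ is a summand of $\Sc_\lambda E^*$, and $\Sc_{\tilde\mu}S\otimes\Sc_\mu Q^*$ is a summand of $\Omega^a_X=\wedge^a(S\otimes Q^*)$. Their product contains $\Sc_{\tilde\mu}S\otimes\Sc_\nu Q^*$, where
$$\nu=\eta+\mu=(r+t-1,\ t-1,\ t-2,\dots,1).$$
We have $\tilde\nu_i=\tilde\mu_i+1$ for $i\leq k$. Hence $\Sc_{\tilde\mu}S\otimes\det S=\Sc_\alpha S^*$ with $\alpha=(-\tilde\nu_k,\dots,-\tilde\nu_1)$.

In Theorem \ref{bott}, the shifted entry coming from $\nu_j$ minus the shifted entry coming from $-\tilde\nu_i$ equals
$$\nu_j+\tilde\nu_i-i-j+1.$$
This is positive if $\nu$ has a box in row $j$ and column $i$, and negative otherwise. So the cohomology is non-zero, and its degree is the number of boxes in the first $k$ columns of $\nu$. That number is $b$. Finally $ke-a-b=\phi(s,t,d-l)$.
\end{proof}

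\section{Proofs of the vanishing theorems}

\subsection{Proof of Theorem \ref{main}}

Put $a=n-p$ and $b=n-q$, and assume that the group is non-zero. Apply Proposition \ref{reduce} to $E_1,\dots,E_k$ in turn, starting with $D=\emptyset$ and taking for $G$ the product of the duals of the remaining $E_i$. We obtain words $w_i$ of rank at most $d$, and a pair $(Y,D_Y)$ on which $F$ is positive, such that
$$K^{a_i,b_i}_{w_i}((1))\neq0,\qquad H^{a_0,b_0}(Y,D_Y;F^*)\neq0,$$
$$a=\sum_{i=0}^ka_i,\qquad b=\sum_{i=0}^kb_i,\qquad n=\dim Y+\sum_{i=1}^k\dim T_{w_i}.$$
By Corollary \ref{count},
$$n\leq\dim Y+d(b-b_0).$$
Lemma \ref{logLP} gives $\dim Y\leq a+b_0+f-1$. Hence $p=n-a\leq db+f-1$, which proves the first statement.

If $a=0$, Lemma \ref{logLP} gives $\dim Y\leq fb_0$, both for $b_0=0$ and for $b_0\geq1$. For $f\leq d$ we conclude that $n\leq db$. \qed

\subsection{Proof of Corollary \ref{unif}}

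The bundle $\Sc_\lambda E$ is a summand of $E^{\otimes(|\lambda|-1)}\otimes E$. Theorem \ref{main} with $F=E$ gives vanishing for $p\geq d(b+1)$, and for $p=n>db$.

The condition $p+q>2n-n/d$ means $n>d(a+b)$. For $a=0$ this is the second case. For $a\geq1$ it gives $p>db+(d-1)a\geq db+d-1$, which is the first case. \qed

\begin{rem}\label{sharp}
Let $r\geq b\geq1$. By Lemma \ref{grass} with $l=t=1$ and $s=b$, the group $H^b(X,S^rQ^*\otimes\det S)$ is non-zero on a Grassmannian $X$ of dimension $n=db$, where $Q$ has rank $d$.

On a Bloch--Gieseker cover $X'$ we have $\det S^*=M^r$ with $M$ ample and globally generated. Then $E=Q\otimes M$ is ample and globally generated, and $H^{n,q}(X',S^rE)\neq0$ for $q=n-n/d$. So the strict inequality in Corollary \ref{unif} is needed.
\end{rem}

\subsection{The general criterion}

For $p+q\leq n$ there is no vanishing theorem: take a trivial bundle and $L=K_X$ on a product of curves of genus $2$. In the other degrees the towers give the complete answer.

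\begin{prop}\label{crit}
Let $p+q\geq n$, and fix partitions $\lambda^1,\dots,\lambda^k$ and ranks $d_1,\dots,d_k$. The following are equivalent.
\begin{itemize}
\item[(i)] There are a variety $X$ of dimension $n$, globally generated bundles $E_i$ of rank $d_i$ and an ample line bundle $L$ with
$$H^{p,q}(X,\Sc_{\lambda^1}E_1\otimes\dots\otimes\Sc_{\lambda^k}E_k\otimes L)\neq0.$$
\item[(ii)] There are words $w_i$ of rank $d_i$ and integers $a_i,b_i$ with $K^{a_i,b_i}_{w_i}(\lambda^i)\neq0$, such that
$$\sum a_i\leq n-p,\qquad\sum b_i\leq n-q,\qquad p+q-n\leq\sum(\dim T_{w_i}-a_i-b_i).$$
\end{itemize}
\end{prop}

By Corollary \ref{count}, only finitely many words have to be examined in (ii).

\begin{proof}
Assume (i). Apply Proposition \ref{reduce} as in the proof of Theorem \ref{main}, with $F=L$. Lemma \ref{logLP} gives $\dim Y\leq a_0+b_0$, and (ii) follows.

Assume (ii). Each $Q_w$ is globally generated. Each $B_w$ is the support of an effective ample divisor: if $A$ is such a divisor on $T_w$, then $m\pi^*A+H$ is one on $T_{w\tau}$ for large $m$. Apply the K\"unneth formula on $\prod T_{w_i}$, then Lemma \ref{cover}, and then Lemma \ref{shift}.
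\end{proof}

\subsection{Proof of Theorem \ref{top}}

Take $k=1$ and $p=n$ in Proposition \ref{crit}. Condition (ii) asks for a word $w$ of rank $d$ and an integer $b\leq n-q$ with $K^{0,b}_w(\lambda)\neq0$ and $q\leq\dim T_w-b$. By Lemma \ref{towertop}, this is equivalent to the existence of an admissible sequence with $\sum c_s\leq n-q$ and $q\leq\sum(d-\tilde\lambda_{c_s})$. \qed

\subsection{Proof of Theorem \ref{hook}}

If the group is non-zero for some triple, Proposition \ref{crit} and Lemma \ref{towerhook} give a pair $(s,t)$ in the stated range with $p+q-n\leq\phi(s,t,d-l)$. Conversely, given such a pair, Lemmas \ref{grass} and \ref{shift} give a triple of type $(n,d)$ for which the group is non-zero. \qed

\section{Proof of Theorem \ref{ex}}

Let $\mathbb G$ be the Grassmannian of lines in $\PP^3$, with universal bundles $S$ and $Q$. Then $\Omega^1_{\mathbb G}=S\otimes Q^*$. We shall map a threefold to $\mathbb G$ in such a way that $S^*$ and $Q$ become ample after opposite small twists.

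Let $Y$ be the five-dimensional variety of pairs $(y,\ell)$ with $y\in\ell$. Let $x$ and $h$ be the pull-backs of the hyperplane classes of $\PP^3$ and of $\mathbb G$. The class $x+h$ is very ample. For a point $v$ and a plane $\Pi$ of $\PP^3$ put
$$Z_v=\{(y,\ell)\mid v\in\ell\},\qquad Z_\Pi=\{(y,\ell)\mid\ell\subset\Pi\}.$$
The first is the blow-up of $\PP^3$ at $v$, and the second is the flag variety of $\Pi$. The numbers $(x^3,x^2h,xh^2,h^3)$ are $(1,1,1,0)$ on $Z_v$ and $(0,1,1,0)$ on $Z_\Pi$. For $M=6x-7h$ we therefore get
\begin{equation}\label{signs}
M\cdot(x+h)^2\cdot Z_v=3,\qquad M\cdot(x+h)^2\cdot Z_\Pi=-3.
\end{equation}

We use a theorem of Benoist \cite{Be}. Let $V\subset\PP^N$ be irreducible of dimension at least $2$. Among the hypersurfaces of degree $m$, those whose intersection with $V$ is not irreducible of dimension $\dim V-1$ form a set of codimension at least $m-1$.

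Let $X\subset Y$ be the intersection of two general members of $|m(x+h)|$, with $m$ large. It is a smooth connected threefold. The $Z_v$ and the $Z_\Pi$ form families of dimension $3$. Applying Benoist's theorem twice, we find that \emph{all} the intersections $X\cap Z_v$ and $X\cap Z_\Pi$ are irreducible curves. By \eqref{signs}, $M$ is ample on each $X\cap Z_v$ and $-M$ is ample on each $X\cap Z_\Pi$.

The bundle of one-dimensional quotients of $S^*|_X$ maps to $\PP^3$, and its tautological line bundle is the pull-back of $\OO(1)$. The fibres of this map are the curves $X\cap Z_v$, so $M$ is relatively ample. Hence $S^*\langle\varepsilon M\rangle$ is ample on $X$ for small rational $\varepsilon>0$.

In the same way, the bundle of one-dimensional quotients of $Q|_X$ maps to the dual $\PP^3$, with fibres $X\cap Z_\Pi$. Hence $Q\langle-\varepsilon M\rangle$ is ample on $X$ for small $\varepsilon>0$.

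Take $\varepsilon=1/N$ with $N$ large. By \cite{BG} there is a finite cover $X'\to X$, with $X'$ smooth, on which $M$ becomes the $N$-th power of a line bundle $A$. The bundles
$$E_1=S^*\otimes A,\qquad E_2=Q\otimes A^{-1}$$
on $X'$ are ample of rank $2$. If $g:X'\to\mathbb G$ is the natural map, then $E_1^*\otimes E_2^*=g^*\Omega^1_{\mathbb G}$.

The hyperplane class in $H^1(\mathbb G,\Omega^1_{\mathbb G})$ pulls back to a class in $H^1(X',g^*\Omega^1_{\mathbb G})$. Its image in $H^1(X',\Omega^1_{X'})$ is the class of $h$, which is non-zero because $h\cdot(x+h)^2\cdot Z_v=3$. So $H^1(X',E_1^*\otimes E_2^*)\neq0$, and Serre duality gives $H^{3,2}(X',E_1\otimes E_2)\neq0$. \qed

\end{document}
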